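\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}

\newcommand\I{{\mathcal{I}}}
\renewcommand\S{{\mathcal{S}}}
\newcommand\Q{{\mathbb{Q}}}

\title[Which complexes of injective words are shellable?]{Which complexes of pattern-avoiding injective words are shellable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elizalde, Hanlon and Hersh proved that the complex of injective words avoiding a pattern $\sigma$ is shellable when $\sigma$ has an extreme letter at one of its ends, and when $\sigma$ is $3412$ or $2143$. They asked which patterns give complexes that are pure, shellable, or have homology only in top degree, and they left open whether all patterns do.

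We prove that the complex is pure and shellable whenever $\sigma$ is a direct or skew sum, or has no consecutive ascent, or has no consecutive descent. This covers $3142$, the open case of length $4$, and in fact every pattern of length at most $5$. The bound $5$ is sharp: for each $k\ge 6$ we give a pattern of length $k$ for which all three properties fail. We also show that our sufficient condition is necessary for all but a proportion $O(1/k)$ of the patterns of length $k$. As a result, each of the three properties holds for a proportion of patterns tending to $2/e-1/e^2\approx 0.6004$. A further shellable family shows that the condition is not necessary for every pattern.
\end{abstract}

\maketitle

\section{Introduction}

A word over the alphabet $[n]=\{1,\dots,n\}$ is {\em injective} if it repeats no letter. Under the subword order, these words are the faces of a Boolean cell complex $\I_n$. Farmer~\cite{Fa} computed the homology of $\I_n$, and Bj\"orner and Wachs~\cite{BW} showed that it is shellable.

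Elizalde, Hanlon and Hersh~\cite{EHH} recently introduced the subcomplex $\I_n^\sigma$ formed by the words that avoid a pattern $\sigma\in\S_k$. They proved that it is shellable if the first or last letter of $\sigma$ is $1$ or $k$, and also if $\sigma$ is $3412$ or $2143$. As far as we know, these are the only single patterns for which shellability has been proved, and they make up a proportion $O(1/k)$ of $\S_k$. In \cite[Question 12.1]{EHH} they ask which patterns satisfy each of the following conditions.
\begin{enumerate}
\item[(P)] For all $n$, the complex $\I_n^\sigma$ is pure of dimension $n-1$.
\item[(S)] For all $n$, the complex $\I_n^\sigma$ is shellable (possibly as a nonpure complex).
\item[(H)] For all $n$, the reduced homology of $\I_n^\sigma$ vanishes below degree $n-1$.
\item[(N)] For all $n$, the $h$-numbers of $\I_n^\sigma$ are nonnegative.
\end{enumerate}
Conditions (P) and (S) together imply (H) and (N). No pattern violating any of the four conditions was known. Shellability was checked by computer in~\cite{EHH} for $k\le5$ and $n\le9$, and the case $\sigma=3142$ was singled out as \cite[Question 12.2]{EHH}.

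A {\em consecutive ascent} of $\sigma$ is a letter $i$ immediately followed by $i+1$, and a {\em consecutive descent} is a letter $i+1$ immediately followed by $i$. A pattern is {\em decomposable} if it is a direct sum or a skew sum of two nonempty patterns. Our first result is the following.

\begin{thm}\label{thm:positive}
Suppose that $\sigma$ satisfies the condition
\begin{equation}\tag{$*$}\label{star}
\text{\parbox{0.75\textwidth}{$\sigma$ is decomposable, or has no consecutive ascent, or has no consecutive descent.}}
\end{equation}
Then $\I_n^\sigma$ is pure of dimension $n-1$ and shellable for every $n$. In particular, this holds for all patterns of length at most $5$.
\end{thm}

Every pattern shelled in~\cite{EHH} is decomposable, and $3142$ has no consecutive ascent. Thus Theorem~\ref{thm:positive} contains the earlier results and answers \cite[Question 12.2]{EHH} affirmatively. It cannot be extended to all patterns of any greater length.

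\begin{thm}\label{thm:six}
For $k\ge6$, let
$$\tau_k=(k-3)\,(k-4)\,(k-1)\,k\ 1\,2\cdots(k-5)\ (k-2),$$
so that $\tau_6=325614$. The complex $\I_n^{\tau_k}$ is not pure for $n\ge 4k-9$, it is not shellable for $n\ge 7k-15$, and $\tau_k$ fails {\rm(H)}. Hence each of {\rm(P)}, {\rm(S)} and {\rm(H)} holds for every pattern of length $k$ if and only if $k\le5$.
\end{thm}

Our main result says that~\eqref{star} is the correct criterion for almost every pattern.

\begin{thm}\label{thm:almost}
For all but $O(k!/k)$ patterns $\sigma\in\S_k$, each of {\rm(P)}, {\rm(S)} and {\rm(H)} is equivalent to~\eqref{star}. The proportion of patterns in $\S_k$ satisfying any given one of these three conditions is
$$\frac2e-\frac1{e^2}+O(1/k).$$
\end{thm}

One would like to remove the exceptional set from Theorem~\ref{thm:almost}, but the resulting statement is false. In Theorem~\ref{thm:exceptional} we prove (P) and (S) for at least $(e^{-2}+o(1))(k-2)!$ patterns of length $k$ that violate~\eqref{star}, such as $421563$. We do not classify the exceptional patterns, and we do not decide (N) for the patterns where shellability fails.

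Several of our ingredients come from earlier work. Inserting a missing letter next to a neighboring value is the method used in \cite[Section 6.2]{EHH} to prove (P) for patterns lacking a consecutive ascent or descent. Our insertion for direct sums generalizes, up to complementation, the one in \cite[Section 6.1]{EHH}. What we add is a criterion that turns such insertions into shellings.

Our counterexamples overlay partial copies of $\sigma$ so as to block an empty row. This idea comes from the saturation theory of $0$-$1$ matrices, where Fulek and Keszegh~\cite{FK} introduced such {\em witnesses}. Geneson~\cite{Ge} constructed them for almost all permutation matrices, and Berendsohn~\cite{Be} for all indecomposable ones. Those witnesses may have several entries in one row, so they do not give injective words. The difference matters: $3142$ has a matrix witness, and yet it satisfies (P).

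Section~\ref{sec:background} fixes notation, and Section~\ref{sec:rules} gives the shelling criterion. We apply it in Section~\ref{sec:positive} to prove Theorem~\ref{thm:positive}. Section~\ref{sec:obstructions} contains obstructions to (S) and (H), which we use in Sections~\ref{sec:six} and~\ref{sec:almost} to prove Theorems~\ref{thm:six} and~\ref{thm:almost}. The exceptional family is treated in Section~\ref{sec:exceptional}, and Section~\ref{sec:open} lists the questions that remain.

\section{Background}\label{sec:background}

\subsection{Words and patterns}
All words are injective, and all patterns have length at least $2$. An {\em occurrence} of $\sigma$ in $w$ is a subword order-isomorphic to $\sigma$, and $w$ {\em avoids} $\sigma$ if it has no occurrence. For a collection $\Sigma$ of patterns, $\I_n^\Sigma$ is the complex of words avoiding every member of $\Sigma$. We write $|w|$ for the length of $w$, and $w\setminus j$ for the result of deleting the letter $j$.

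A {\em factor} is a subword occupying consecutive positions. An {\em interval} of $w$ is a factor whose letters are also consecutive in value among the letters of $w$. A {\em bond} is a consecutive ascent or a consecutive descent. The {\em successor} of $j$ in $w$ is the smallest letter of $w$ larger than $j$.

The pattern $\sigma$ is the {\em direct sum} $\alpha\oplus\beta$ if it consists of a copy of $\alpha$ followed by a copy of $\beta$ on larger letters. Skew sums are the reversals of direct sums. Reversing words gives an isomorphism between the complexes of $\sigma$ and of its reversal.

\begin{obs}\label{obs:basic}
Let $w$ avoid $\sigma$.
\begin{enumerate}[(a)]
\item If $\sigma$ does not end with its largest letter, then appending a new largest letter to $w$ gives a $\sigma$-avoiding word.
\item If $j$ is inserted immediately before (resp.\ after) its successor $v$, then every occurrence of $\sigma$ in the new word uses $j$ and $v$ as a consecutive ascent (resp.\ descent).
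\end{enumerate}
\end{obs}

\begin{proof}
Part (a) is clear. In (b), an occurrence must use $j$. It must also use $v$, since otherwise we could replace $j$ by $v$. The two letters are adjacent in both position and value.
\end{proof}

\subsection{Shellability}
The face $w$ has dimension $|w|-1$. The complex $\I_n^\sigma$ has dimension $n-1$, because one of the two monotone permutations avoids $\sigma$. So it is pure exactly when every face is a subword of a $\sigma$-avoiding permutation of $[n]$.

A {\em shelling} is an ordering of the maximal faces, or {\em facets}, with the following property: if a face of a facet $F$ lies in an earlier facet, then it lies in a codimension one face of $F$ that is itself in an earlier facet. As in~\cite{EHH}, we do not require purity. In a shelling, the faces of $F$ lying in no earlier facet are those containing a certain {\em restriction face}. If the complex is pure and shellable, then it is homotopy equivalent to a wedge of top-dimensional spheres, and $h_i$ is the number of facets whose restriction face has $i$ vertices. See \cite[Section 2]{EHH} for details.

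\section{A technique to prove shellability via insertion rules}\label{sec:rules}

Let $\Delta$ be a subcomplex of $\I_n$ containing the empty word.

\begin{defn}
An {\em insertion rule} for $\Delta$ assigns to each face $w$ and each letter $j\in[n]$ missing from $w$ a face $w+j$ of $\Delta$ with $(w+j)\setminus j=w$. A letter $j$ of a face $w$ is {\em settled} in $w$ if $(w\setminus j)+j=w$.
\end{defn}

A complex with an insertion rule is pure of dimension $n-1$. Two further conditions make it shellable.

\begin{lem}\label{lem:rule}
Suppose that $\Delta$ has an insertion rule, and that there are integer-valued functions $\kappa_1,\dots,\kappa_n$ on its facets, such that the following hold.
\begin{enumerate}
\item[\rm(R1)] If $i<j$ are both settled in a face $w$, then $j$ is settled in $w\setminus i$.
\item[\rm(R2)] If $i$ is not settled in a facet $\pi$, and $\pi'=(\pi\setminus i)+i$, then $\kappa_i(\pi')>\kappa_i(\pi)$ and $\kappa_j(\pi')\ge\kappa_j(\pi)$ for all $j>i$.
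\end{enumerate}
List the facets in decreasing lexicographic order of $(\kappa_n,\dots,\kappa_1)$, breaking ties arbitrarily. This is a shelling, and the restriction face of $\pi$ consists of its unsettled letters.
\end{lem}

\begin{proof}
Let $w$ be a face, with missing letters $j_1>\dots>j_r$. Suppose that $\pi$ is a facet containing $w$ in which all of these letters are settled. Then $\pi=(\pi\setminus j_r)+j_r$, and by (R1) the letters $j_1,\dots,j_{r-1}$ are settled in $\pi\setminus j_r$. Continuing in this way, we find that
$$\pi=(\cdots((w+j_1)+j_2)\cdots)+j_r.$$
So there is at most one such facet.

The earliest facet $\pi$ containing $w$ is such a facet. Indeed, if some $j_s$ were not settled in it, then $(\pi\setminus j_s)+j_s$ would contain $w$, and it would be earlier by (R2).

Hence a face of a facet $\pi$ lies in no earlier facet if and only if it contains all the unsettled letters of $\pi$. The lemma follows.
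\end{proof}

\section{Shellability for two large classes of patterns}\label{sec:positive}

\subsection{Patterns with no consecutive ascent}
Here the argument works equally well for collections of patterns.

\begin{thm}\label{thm:noascent}
Suppose that no pattern in $\Sigma$ has a consecutive ascent or ends with its largest letter. Then $\I_n^\Sigma$ is pure of dimension $n-1$ and shellable. Moreover, $h_i(\I_n^\Sigma)$ is the number of $\Sigma$-avoiding $\pi\in\S_n$ for which the word $\pi_1\cdots\pi_n(n+1)$ has exactly $n-i$ consecutive ascents.
\end{thm}

\begin{proof}
Form $w+j$ by placing $j$ immediately before its successor, or at the end if it has no successor. This is an insertion rule by Observation~\ref{obs:basic}. A letter is settled if it is immediately followed by its successor, or if it is both largest and last. Deleting a smaller letter does not affect this, so (R1) holds.

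Let $\kappa_j(\pi)$ be $1$ if $j$ is settled in $\pi$, and $0$ otherwise. Moving an unsettled letter $i$ according to the rule makes it settled. If $j>i$ was settled, then it was followed by $j+1$ or was last. The letter $i$ is placed immediately before $i+1\le j$, so $j$ remains settled. Thus (R2) holds, and Lemma~\ref{lem:rule} gives the shelling and the $h$-numbers.
\end{proof}

\begin{cor}
The complex $\I_n^{3142}$ is shellable. The rank of its top homology is the number of $3142$-avoiding permutations of $[n]$ that have no consecutive ascent and do not end with $n$.
\end{cor}

Taking $\Sigma=\{2413,3142\}$ also gives a short proof that the complex of separable injective words is shellable, which was shown by enumeration in \cite[Section 10]{EHH}.

\subsection{Decomposable patterns}

\begin{thm}\label{thm:sum}
If $\sigma=\alpha\oplus\beta$ with $\alpha$ and $\beta$ nonempty, then $\I_n^\sigma$ is pure of dimension $n-1$ and shellable.
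\end{thm}

\begin{proof}
Let $w$ be a word and let $j\in[n]$. Among the occurrences of $\beta$ in $w$ that use only letters larger than $j$, take one whose first letter is as far right as possible, and call this first letter the {\em $j$-anchor}. The {\em $j$-zone} is the part of $w$ strictly to the right of the $j$-anchor, or all of $w$ if there is no anchor. The $j$-anchor depends only on the subword of letters larger than $j$. For $i<j$, the $i$-zone is contained in the $j$-zone.

Form $w+j$ by placing $j$ immediately before the first letter of the $j$-zone that is smaller than $j$. If there is no such letter, place $j$ at the end. In $w+j$, the letter $j$ lies in the $j$-zone, and no smaller letter precedes it there.

Suppose that $w$ avoids $\sigma$ but $w+j$ contains it. If $j$ is in the copy of $\alpha$, then the copy of $\beta$ uses letters larger than $j$ and starts in the $j$-zone, which is impossible. If $j$ is in the copy of $\beta$, then the copy of $\alpha$ consists of smaller letters to the left of $j$. So the $j$-anchor exists, and these letters are to its left. Together with the occurrence of $\beta$ starting at the anchor, they form an occurrence of $\sigma$ in $w$, again a contradiction. We therefore have an insertion rule.

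A letter $j$ is settled if and only if it is the first letter $\le j$ in the $j$-zone and it is not immediately followed by a larger letter. Suppose that $i<j$ are both settled, and delete $i$. The first property of $j$ is preserved. The second is in question only if $j$ was immediately followed by $i$, and then it is preserved because $i$ was not immediately followed by a larger letter. This proves (R1).

For any face $w$, let $a$ be the first letter $\le j$ in the $j$-zone. Let $g$ be the number of letters larger than $j$ to the left of $a$; if $a$ does not exist, count all the letters larger than $j$. Put
$$\kappa_j(w)=\begin{cases}2g+1&\text{if }a=j,\\ 2g&\text{otherwise.}\end{cases}$$
Now let $i$ be unsettled in a facet $\pi$, and let $\pi'=(\pi\setminus i)+i$.

First take $j>i$. Deleting $i$ changes $\kappa_j$ only if $a=i$. In that case $a$ moves to the right or ceases to exist, so $\kappa_j$ does not decrease. The letter $i$ is then reinserted either at the end, or immediately before a letter $s<i$ that lies in the $i$-zone, and hence in the $j$-zone. This can change $a$ only by making $a=i$ when previously $a$ did not exist or $a=s$. In both cases $\kappa_j$ is unchanged. So $\kappa_j(\pi')\ge\kappa_j(\pi)$.

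Next write $\kappa_i(\pi\setminus i)=2g$, so that $\kappa_i(\pi')=2g+1$. If $i$ is not the first letter $\le i$ in the $i$-zone of $\pi$, then $\kappa_i(\pi)=2g$. Otherwise, being unsettled, $i$ is immediately followed by a larger letter, and $\kappa_i(\pi)\le 2(g-1)+1$. This proves (R2), and Lemma~\ref{lem:rule} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Theorem~\ref{thm:sum} and reversal cover the decomposable patterns. An indecomposable pattern does not end with its largest letter, so Theorem~\ref{thm:noascent} and reversal cover the other patterns satisfying~\eqref{star}.

Now let $\sigma$ have length at most $5$, and suppose that it has a consecutive ascent and a consecutive descent. These two bonds are disjoint. Contracting each to a single letter leaves a pattern of length $2$ or $3$. All such patterns are decomposable, and therefore so is $\sigma$.
\end{proof}

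\section{Two obstructions}\label{sec:obstructions}

The first obstruction is the familiar one given by a disconnected link. For a face $f$, let $\Gamma(f)$ be the graph whose vertices and edges are the faces containing $f$ that have $|f|+1$ and $|f|+2$ letters, respectively.

\begin{lem}\label{lem:link}
Suppose that no face of $\I_n^\sigma$ containing $f$ has more than $|f|+2$ letters, and that two different components of $\Gamma(f)$ contain edges. Then $\I_n^\sigma$ is not shellable.
\end{lem}

\begin{proof}
The edges of $\Gamma(f)$ are facets. Given a shelling, take the earliest edge in each of the two components, and let $F$ be the later of these two. Since $f$ lies in an earlier facet, so does some codimension one face $g$ of $F$ containing $f$. That earlier facet strictly contains $g$, so it is an edge in the component of $F$. This contradicts the choice of $F$.
\end{proof}

The second obstruction shows that (H) implies (P). Its proof is the standard argument of extending a compatible family one dimension at a time.

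\begin{lem}\label{lem:homology}
If $\I_n^\sigma$ is not pure, then $\tilde H_{m-2}(\I_m^\sigma;\Q)\ne0$ for some $m\le n$.
\end{lem}

\begin{proof}
Assume that all of these groups vanish. Orient each face by the numerical order of its letters. A word $u$ with letter set $S$ then has boundary
$$\partial u=\sum_{j\in S}\epsilon(S,j)\,(u\setminus j),\qquad \epsilon(S,j)=(-1)^{|\{i\in S\,:\,i<j\}|}.$$
Let $w$ be a face with letter set $T$. For each $S\subseteq[n]$ we construct a linear combination $c_S$ of faces with letter set $S$, in such a way that $c_S\setminus j=c_{S\setminus\{j\}}$ for all $j\in S$. Here deletion is extended linearly.

For $S\subseteq T$, let $c_S$ be the restriction of $w$ to $S$. Treat the other sets in order of increasing size. If $|S|=m$, the relations already established show that
$$z=\sum_{j\in S}\epsilon(S,j)\,c_{S\setminus\{j\}}$$
is a cycle. It has degree $m-2$, and it lies in the subcomplex of words over $S$, which is isomorphic to $\I_m^\sigma$. So $z=\partial c_S$ for some combination $c_S$ of faces with letter set $S$. Comparing the terms that omit $j$ gives $c_S\setminus j=c_{S\setminus\{j\}}$.

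Deleting the letters outside $T$ from $c_{[n]}$ now gives $w$. Hence some permutation in the support of $c_{[n]}$ contains $w$, and $\I_n^\sigma$ is pure.
\end{proof}

\section{Patterns of length at least 6}\label{sec:six}

We begin with $\tau_6=325614$. Consider the word
$$w=5\ \ 2\ \ 9\ \ 7\ \ 4\ \ 1\ \ 11\ \ 3\ \ 12\ \ 6\ \ 14\ \ 15\ \ 8\ \ 13,$$
which uses every letter of $[15]$ except $10$. Table~\ref{tab:block} shows that inserting $10$ anywhere creates an occurrence of $325614$.

\begin{table}[htb]
$$\begin{array}{l|cccccc}
\text{position of }10&\multicolumn{6}{c}{\text{occurrence}}\\ \hline
\text{left of }9&10&9&14&15&8&13\\
\text{between }9\text{ and }1&5&2&9&10&1&8\\
\text{between }4\text{ and }11&7&4&10&11&3&8\\
\text{between }11\text{ and }14&11&10&14&15&8&13\\
\text{right of }6&9&7&11&12&6&10
\end{array}$$
\caption{Occurrences of $325614$ created by inserting $10$ into $w$.}\label{tab:block}
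\end{table}

To obstruct shellability we interleave two such words. Take primed letters, ordered as usual among themselves and larger than all unprimed letters, and let
$$f=5\ 2\ 9\ 7\ 4\ 1\ 11\ 3\ 12\ 6\ 9'\ 7'\ 4'\ 8\ 13\ 11'\ 3'\ 12'\ 6'\ 14'\ 15'\ 8'\ 13'.$$
The alphabet consists of these $23$ letters and four more: two {\em low} letters between $9$ and $11$, and two {\em high} letters between $9'$ and $11'$. Let $F$ be obtained from $f$ by inserting the low letters in decreasing order immediately before $9$. Let $G$ be obtained from $f$ by inserting the high letters in increasing order immediately after $9'$.

\begin{lem}\label{lem:avoid}
The words $F$, $G$ and $w$ avoid $325614$.
\end{lem}

\begin{proof}
Both $F$ and $G$ are obtained from $f$ by replacing $9$ with a decreasing factor $R$ and $9'$ with an increasing factor $R'$, where one of $R$ and $R'$ is a single letter. Let $L(e)$ be the subword of larger letters to the left of $e$. If $abcdex$ is an occurrence of $325614$, then $abcd$ is an occurrence of $2134$ in $L(e)$, and $a<x<c$.

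The letters $e$ for which $L(e)$ is not monotone are all in the following list:
$$\begin{array}{ll}
L(4)=5\,R\,7,& L(4')=R'\,7',\\
L(1)=5\,2\,R\,7\,4,& L(13)=R'\,7'\,4',\\
L(3)=5\,R\,7\,4\,11,& L(3')=R'\,7'\,4'\,11',\\
L(6)=R\,7\,11\,12,& L(6')=R'\,7'\,11'\,12',\\
L(8)=R\,11\,12\,R'\,7'\,4'.&
\end{array}$$
The six words in the first three rows avoid $2134$.

If $e=6$, then $a$ is in $R$ and $c=11$. But no letter to the right of $6$ has its value between $9$ and $11$. The case $e=6'$ is the same, with primes.

If $e=8$, then $a$ and $b$ must both be in $R$. So $R'=9'$, and since $9'\,7'\,4'$ is decreasing, $c$ is $11$ or $12$. But every letter to the right of $8$ is larger than $12$.

Thus $F$ and $G$ avoid $325614$. The unprimed letters of $G$ together with two letters of $R'$ form a copy of $w$, so $w$ avoids it as well.
\end{proof}

\begin{lem}\label{lem:exclusive}
No $325614$-avoiding word contains $f$, a low letter and a high letter.
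\end{lem}

\begin{proof}
The primed letters of $f$ form a copy of $w$ with $5$, $2$ and $1$ deleted. Only the second row of Table~\ref{tab:block} uses any of these three letters. By the other rows, a high letter $x$ must be placed between $9'$ and $4'$. Then $9'$, $x$ and the unprimed letters of $f$ form a copy of $w$, with $9'\,x$ in place of $14\ 15$. By the table, no low letter can be inserted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $k=6$. The word $w$ is a maximal face of $\I_{15}^{\tau_6}$ that is not a permutation of $[15]$. By Lemmas~\ref{lem:avoid} and~\ref{lem:exclusive}, the faces $F$ and $G$ are edges in different components of $\Gamma(f)$, and no face containing $f$ has more than $|f|+2$ letters. So $\I_{27}^{\tau_6}$ is not shellable, by Lemma~\ref{lem:link}.

For $k>6$, replace each of the letters $1,3,6,8,3',6',8'$, in all of the words above, by an increasing interval of length $k-5$. None of these letters has a smaller letter to its right in $w$, $F$ or $G$. We claim that the enlarged versions of these three words still avoid $325614$. (A similar observation about inflating minima is used in~\cite{Bo}.) An occurrence using two letters from one new interval would use them as the $56$, which would require a smaller letter to their right. An occurrence using at most one letter from each would give an occurrence in the original word. This proves the claim, and so the enlarged words avoid $\tau_k$, which contains $325614$.

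In each row of Table~\ref{tab:block}, the fifth letter of the occurrence is $1$, $3$, $6$ or $8$. Taking the whole interval in its place gives an occurrence of $\tau_k$. The five rows still cover every position for $10$, including those inside the new intervals. Rows one, three, four and five still cover every position that is not between $9$ and $4$. So the arguments for $k=6$ apply, with alphabets of sizes $15+4(k-6)=4k-9$ and $27+7(k-6)=7k-15$.

For larger $n$, append the extra letters to each word as new maxima, in increasing order, and use Observation~\ref{obs:basic}(a). Finally, $\tau_k$ fails (H) by Lemma~\ref{lem:homology}, and the last sentence of the theorem follows from Theorem~\ref{thm:positive}.
\end{proof}

\section{Almost all patterns}\label{sec:almost}

In this section we regard $\sigma\in\S_k$ as the set of points $(i,\sigma_i)$, called its {\em entries}. Conversely, a finite set of points with distinct abscissas and distinct heights determines a word up to order isomorphism.

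\subsection{Generic patterns}
A {\em site} of $\sigma$ is a set $H$, consisting of a single entry or of the two entries of a bond, that contains neither the value $1$ nor the value $k$. Its lower and upper {\em guards} are the entries with values just below and just above those of $H$. Let $\widehat H$ consist of $H$ and its guards.

Let $E(H)$ be the set of entries outside $H$ whose values are within $20$ of $1$, of $k$, or of a value in $H$. We call $H$ {\em isolated} if the positions of the entries of $E(H)$ are at distance more than $20$ from one another, from $1$ and $k$, and from the positions of $H$.

\begin{defn}
A pattern $\sigma\in\S_k$ is {\em generic} if $k>236$ and the following hold.
\begin{enumerate}
\item[(G1)] If the positions of a set $X$ of entries form a union of at most six intervals of integers, and its values form a union of at most two, then $|X|\le16$ or $|X|\ge k-16$.
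\item[(G2)] The first entry and the last entry are each isolated sites.
\item[(G3)] Every bond is an isolated site and contains neither the first nor the last entry.
\item[(G4)] Some isolated one-entry site $Y$ has its lower guard to its left and its upper guard to its right.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:generic}
A uniformly random $\sigma\in\S_k$ is generic with probability $1-O(1/k)$.
\end{lem}

\begin{proof}
For (G1), there are at most $(k+1)^{16}$ ways to choose the set of positions and the set of values. If both have size $s$ with $17\le s\le k-17$, then $\sigma$ maps one onto the other with probability $1/\binom ks\le1/\binom k{17}$. So (G1) fails with probability $O(1/k)$.

Condition on the positions and values of a site $H$. Then $E(H)$ consists of a bounded number of entries with prescribed values, placed uniformly at random in the remaining positions. So $H$ fails to be isolated with conditional probability $O(1/k)$. The first or last entry has value $1$ or $k$ with probability $O(1/k)$, so we obtain the bound for (G2).

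There are $2(k-1)^2$ possible bonds, each present with probability $1/(k(k-1))$. Only $O(k)$ of them involve the position or the value $1$ or $k$. A union bound now handles (G3).

The relative orders of the $\lfloor k/3\rfloor$ triples of values $3i-2,3i-1,3i$ are independent, and each is increasing with probability $1/6$. By Chebyshev's inequality, at least $k/20$ of them are increasing with probability $1-O(1/k)$. The expected number of non-isolated one-entry sites is $O(1)$. By Markov's inequality, there are fewer than $k/20$ of them with probability $1-O(1/k)$. If both events occur, then (G4) holds.
\end{proof}

\subsection{A configuration of thirteen frames}
Fix a generic $\sigma$ with a consecutive ascent $A$ and a consecutive descent $D$. We build a point set $W$ out of thirteen {\em frames}. Each frame is a copy of $\sigma\setminus H$ for some site $H$. It consists of two guards and a {\em body}, which is a copy of $\sigma\setminus\widehat H$. Its {\em range} $J$ is the open interval of abscissas in which $H$ belongs. Its {\em box} is the open rectangle over $J$ between the heights of its guards. Thus a frame, together with a copy of $H$ in its box, is an occurrence of $\sigma$.

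The sites, ranges and guards are given in Table~\ref{tab:frames}. The guards of $F_0$ and $F_4$ have abscissas in $(24,26)$. The guards of the eight frames $P_c$ and $Q_c$ have abscissas outside $[0,50]$, and their heights are $\pm6,\dots,\pm13$, one pair for each frame. We choose all of these abscissas to be distinct, and so that the two guards and the range of each frame appear in the left-to-right order prescribed by $\sigma$. For $F_1$, $F_2$ and $F_3$, this order is correct by (G4).

\begin{table}[htb]
$$\begin{array}{c|c|c|c|c}
\text{frame}&\text{site}&\text{range}&\text{lower guard}&\text{upper guard}\\ \hline
F_0&\text{first entry}&(-\infty,9)&\text{height }-4&\text{height }4\\
F_1&Y&(11,19)&(10,-1)&(35,2)\\
F_2&Y&(21,29)&(16,-3)&(36,3)\\
F_3&Y&(31,39)&(15,-2)&(40,1)\\
F_4&\text{last entry}&(41,\infty)&\text{height }-5&\text{height }5\\
P_c&A&(c-2,c+2)&\text{height}\le-6&\text{height}\ge6\\
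Q_c&D&(c-3,c+3)&\text{height}\le-6&\text{height}\ge6
\end{array}$$
\caption{The thirteen frames. Here $c$ ranges over $10,20,30,40$.}\label{tab:frames}
\end{table}

It remains to place the bodies. The abscissas of the guards and the finite endpoints of the ranges are all distinct. Choose pairwise disjoint neighborhoods of them that contain neither $20$ nor $30$.

The positions of $\widehat H$ cut $\sigma\setminus\widehat H$ into at most four stretches, each bordering one or two of the following: the lower guard, the upper guard, and $H$. By isolation, a stretch bordering two of these has more than one entry. Place its first entry next to the one on its left, and all its other entries next to the one on its right. Place a stretch that borders only one of them entirely next to that one. Here ``next to a guard'' means within the neighborhood of that guard, on the appropriate side. ``Next to $H$'' means within the neighborhood of the appropriate endpoint of $J$, outside $J$, with the entry adjacent to $H$ exactly at the endpoint.

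Finally, number the frames from $1$ to $13$. The body of frame $i$ has its entries above $H$ at heights in $(20+i,21+i)$, and its entries below $H$ at heights in $(-21-i,-20-i)$, in the order prescribed by $\sigma$.

The set $W$ has $5(k-1)+8(k-2)=13k-21$ points, none with height in $(-1,1)$. No box contains a point of a body, and we can read off from Table~\ref{tab:frames} which boxes contain guards.

\begin{obs}\label{obs:boxes}
The boxes of $P_{10}$ and $Q_{10}$ contain exactly one point of $W$, namely $(10,-1)$. The boxes of $P_{40}$ and $Q_{40}$ contain exactly one, namely $(40,1)$. The other nine boxes contain none.
\end{obs}

Genericity ensures that the frames do not combine into any unintended occurrence.

\begin{lem}\label{lem:noaccident}
Let $W'$ be obtained from $W$ by adding two points with abscissas $20$ and $30$ and distinct heights in $(-1,1)$. Then $W'$ avoids $\sigma$.
\end{lem}

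\begin{proof}
Suppose that $\varphi:\sigma\to W'$ is an occurrence. Each body occupies at most six blocks of horizontally consecutive points of $W'$: one on each side of each guard, and one at each finite end of its range. It also occupies at most two blocks of vertically consecutive points. So (G1) applies to its preimage under $\varphi$. Only $28$ points of $W'$ lie outside the bodies, and $k>13\cdot16+28$. Hence some body $B$, belonging to a frame with site $H$, has a preimage $X$ with $|X|\ge k-16$.

Let $e$ be an entry outside $X$, at position $p$, and let $\lambda$ be the number of points of $B$ to the left of $\varphi(e)$. At most $15$ other entries lie outside $X$. Counting the entries on each side of $e$ gives
$$p-1\le\lambda+15\qquad\text{and}\qquad k-p\le|B|-\lambda+15\le k-\lambda+15,$$
so $|p-\lambda|\le16$. Since $\varphi(e)\notin B$, it does not lie inside one of the horizontal blocks of $B$. Therefore $\lambda$ is within $4$ of $1$, of $k$, or of a position of $\widehat H$. It follows that $p$ is within $20$ of one of these positions.

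In the vertical direction, the number of points of $B$ below $\varphi(e)$ is $0$, $|B|$, or $y-2$, where $y$ is the smallest value in $H$. The same count shows that the value of $e$ is within $20$ of $1$, $k$ or $y$. Thus $e\in H\cup E(H)$. Since $H$ is isolated and its guards belong to $E(H)$, our bound on $p$ forces $e\in\widehat H$.

We have shown that $\varphi$ maps $\sigma\setminus\widehat H$ into $B$. These two sets have the same size, so $\varphi$ sends each entry of $\sigma\setminus\widehat H$ to its own copy in $B$. The only point of $W'$ horizontally between the two neighbors of a guard is that guard, so $\varphi$ also sends the guards of $H$ to the guards of the frame. Hence $\varphi(H)$ lies in the box of the frame.

By Observation~\ref{obs:boxes}, however, the boxes of $F_0,\dots,F_4$ contain no point of $W'$, and each of the other boxes contains only one. This is a contradiction.
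\end{proof}

\subsection{Proof of the converse}

\begin{thm}\label{thm:generic}
Let $\sigma\in\S_k$ be generic, with both a consecutive ascent and a consecutive descent. Then $\I_n^\sigma$ is neither pure nor shellable for $n\ge13k-18$, and $\sigma$ fails {\rm(H)}.
\end{thm}

\begin{proof}
Suppose that we add points to $W$ at heights in $(-1,1)$ without creating $\sigma$. No new point lies over the range of any of $F_0,\dots,F_4$, since it would complete that frame. A new point with abscissa in $[9,11]$ would lie in the boxes of both $P_{10}$ and $Q_{10}$. It would form an increasing or a decreasing pair with $(10,-1)$, and so it would complete one of these two frames. The interval $[39,41]$ is excluded in the same way.

So every new point lies over one of the two {\em windows} $[19,21]$ and $[29,31]$. Moreover, each window receives at most one point, since two points would complete $P_c$ or $Q_c$, where $c$ is the center of the window.

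Write $W$ as a word $f$ over $[n]$, reserving $r$ consecutive missing letters for the heights in $(-1,1)$. Append any remaining letters as new maxima in increasing order. By (G2), $\sigma$ does not end with $k$, so Observation~\ref{obs:basic}(a) shows that the appended letters create no occurrence.

Take $r=3$. Then $f$ is a face contained in no $\sigma$-avoiding permutation of $[n]$, so $\I_n^\sigma$ is not pure. By Lemma~\ref{lem:homology}, $\sigma$ fails (H).

Now take $r=2$, with missing letters $j$ and $j+1$. Say that a vertex of $\Gamma(f)$ has the first type if it has $j$ in the left window or $j+1$ in the right window, and the second type otherwise. Each edge has one letter in each window, so it joins two vertices of the same type. By Lemma~\ref{lem:noaccident}, there are edges of both types. So $\I_n^\sigma$ is not shellable, by Lemma~\ref{lem:link}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
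A pattern satisfying~\eqref{star} satisfies (P), (S) and (H) by Theorem~\ref{thm:positive}. A generic pattern violating~\eqref{star} satisfies none of them by Theorem~\ref{thm:generic}. Together with Lemma~\ref{lem:generic}, this proves the first statement.

The same two theorems show that, up to an error of $O(1/k)$, the required proportion is that of the patterns lacking at least one kind of bond. By inclusion--exclusion, the proportion with no consecutive ascent is
$$\frac1{k!}\sum_{i=0}^{k-1}(-1)^i\binom{k-1}{i}(k-i)!=e^{-1}+O(1/k),$$
and the same holds for consecutive descents. By the results of Wolfowitz~\cite{Wo} and Kaplansky~\cite{Ka}, the proportion with no bond at all is $e^{-2}+O(1/k)$. The formula follows.
\end{proof}

\section{An exceptional family}\label{sec:exceptional}

We now show that~\eqref{star} is not necessary for (P), (S) or (H). Call an interval of $\sigma\in\S_k$ {\em proper} if its length is strictly between $1$ and $k$.

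\begin{thm}\label{thm:exceptional}
Let $k\ge6$. Suppose that the proper intervals of $\sigma\in\S_k$ are exactly the two factors $(k-1)\,k$ and $2\,1$, and that the prefix of $\sigma$ ending at $k$ is not increasing. Then $\sigma$ violates~\eqref{star}, but $\I_n^\sigma$ is pure of dimension $n-1$ and shellable for every $n$. There are at least $(e^{-2}+o(1))(k-2)!$ such patterns.
\end{thm}

The insertion rule will depend on the following notion. Given a letter $v$ of a word $w$, let $S$ be the longest factor of letters smaller than $v$ that immediately follows $v$. We say that $v$ is {\em closed} in $w$ if $w$ has an interval of the form $R\,v\,S$ with $R\,v$ increasing, where $R$ may be empty. If $S$ is empty, then $v$ is closed.

If $j$ has no successor in $w$, form $w+j$ by placing $j$ at the end. Otherwise, let $v$ be its successor. Place $j$ immediately before $v$ if $v$ is closed in $w$, and immediately after $v$ if it is not.

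\begin{lem}\label{lem:closed}
Let $v$ be a letter of $w$, and let $i<v$.
\begin{enumerate}[(a)]
\item If $v$ is closed in $w$ and $i$ is a letter of $w$, then $v$ is closed in $w\setminus i$.
\item If $i$ is missing from $w$, then $v$ is closed in $w+i$ if and only if it is closed in $w$.
\item Suppose that $i$ is a letter of $w$ with successor $v$. Then $i$ is settled if and only if either $i\,v$ is a factor and $v$ is closed in $w$, or $v\,i$ is a factor and $v$ is not closed in $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate, and it gives one direction of (b). For the other direction, let $R\,v\,S$ be an interval showing that $v$ is closed in $w$, and let $u\le v$ be the successor of $i$. If $u$ is outside this interval, then the interval is unaffected. If $u$ is in $S$, then $i$ joins $S$. If $u$ is in $R\,v$, then $u$ is closed, because it is $v$ or is followed by a larger letter. So $i$ is placed immediately before $u$ and joins $R$, which stays increasing.

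In (c), the condition is necessary by (b). Conversely, if $i\,v$ is a factor and $v$ is closed, then $i$ is settled by (a). If $v\,i$ is a factor and $i$ is not settled, then $v$ is closed in $w\setminus i$, say by the interval $R\,v\,S$. Then $R\,v\,i\,S$ shows that $v$ is closed in $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
A decomposition would split $\sigma$ into two intervals of length at most $2$. So $\sigma$ is indecomposable, and it violates~\eqref{star}. In particular, it does not end with $k$.

We first check that we have an insertion rule. Suppose that $w$ avoids $\sigma$ but $w+j$ has an occurrence. By Observation~\ref{obs:basic}, $j$ has a successor $v$, and the occurrence uses $j$ and $v$ as a bond.

If $v$ is not closed in $w$, then $v\,j$ plays the role of $2\,1$, and $v$ is immediately followed in $w$ by a letter $s<j$. Replacing $j$ by $s$ gives an occurrence in $w$, a contradiction.

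If $v$ is closed in $w$, then $j\,v$ plays the role of $(k-1)\,k$, and $w+j$ has an interval $R\,j\,v\,S$. The occurrence meets this interval in an interval of $\sigma$. That cannot be all of $\sigma$, because $R\,j\,v$ is increasing, so it is just $j\,v$. Since $\sigma$ does not end with $k$, the factor $R\,j\,v\,S$ is followed by a letter $x$, and $x>v$ by the definition of $S$. Replacing $j\,v$ by $v\,x$ gives an occurrence in $w$, again a contradiction.

For (R1), let $i<j$ be settled in $w$, so that $w=(w\setminus i)+i$. If $j$ has no successor, then it is still last in $w\setminus i$. Otherwise it is still adjacent to its successor, and it is still settled by parts (b) and (c) of Lemma~\ref{lem:closed}.

For (R2), let $\kappa_j(\pi)$ be the sum of two terms: $2$ if $j<n$ and $j+1$ is closed in $\pi$, and $1$ if $j$ is settled in $\pi$. Let $i$ be unsettled in $\pi$, and let $\pi'=(\pi\setminus i)+i$. By Lemma~\ref{lem:closed}, every letter larger than $i$ that is closed in $\pi$ is closed in $\pi'$. Hence $\kappa_i(\pi')>\kappa_i(\pi)$. If $n$ is settled in $\pi$, then it is last and closed, so it stays last.

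For $i<j<n$, the value of $\kappa_j$ can drop only if $j$ is settled in $\pi$, the first term of $\kappa_j$ does not change, and $i$ is inserted between $j$ and $j+1$. This forces $i=j-1$. If $\pi$ has the factor $j\,(j+1)$, then $j$ is closed and $i$ is placed before it, not between the two. So $\pi$ has the factor $(j+1)\,j$, the letter $j+1$ is not closed in $\pi$, and $j$ is closed in $\pi\setminus i$. The interval showing the latter has the form $j\,S$, since $j$ is preceded by a larger letter. But then $(j+1)\,i\,j\,S$ shows that $j+1$ is closed in $\pi'$, so the first term did change. This proves (R2), and Lemma~\ref{lem:rule} gives the shelling.

To count the patterns, start with a permutation of length $k-2$ that has no proper interval. There are $(e^{-2}+o(1))(k-2)!$ of these~\cite{AAK}. Replace the largest letter by a consecutive ascent and the smallest by a consecutive descent. The result has exactly the required proper intervals. The number of permutations of length $k-2$ that increase up to their largest letter is at most $e\,(k-3)!$, so discarding these does not change the asymptotic count.
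\end{proof}

\section{Open questions}\label{sec:open}

By Theorems~\ref{thm:almost} and~\ref{thm:exceptional}, the proportion of patterns in $\S_k$ for which~\eqref{star} gives the wrong answer is at least of order $1/k^2$ and at most of order $1/k$.

\begin{qn}
Which patterns violating~\eqref{star} satisfy (P), (S) or (H)? Do they form a proportion $O(1/k^2)$ of $\S_k$?
\end{qn}

Lemma~\ref{lem:homology} shows that (H) implies (P) for every pattern, and the three conditions agree in all the cases decided here.

\begin{qn}
Are (P), (S) and (H) equivalent for every pattern?
\end{qn}

Our shellings prove (N) for all the patterns in Theorems~\ref{thm:positive} and~\ref{thm:exceptional}. Our counterexamples say nothing about it.

\begin{qn}
Does (N) hold for every pattern? In particular, does it hold for $325614$?
\end{qn}

\begin{thebibliography}{99}

\bibitem{AAK} M. H. Albert, M. D. Atkinson and M. Klazar, The enumeration of simple permutations, {\em J. Integer Seq.} 6 (2003), Article 03.4.4.

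\bibitem{Be} B. A. Berendsohn, An exact characterization of saturation for permutation matrices, {\em Comb. Theory} 3 (2023), no.~1, Paper 17.

\bibitem{BW} A. Bj\"orner and M. Wachs, On lexicographically shellable posets, {\em Trans. Amer. Math. Soc.} 277 (1983), 323--341.

\bibitem{Bo} M. B\'ona, Strict inequalities for Stanley--Wilf limits, arXiv:2611.38547.

\bibitem{EHH} S. Elizalde, P. Hanlon and P. Hersh, Complexes of pattern-avoiding injective words, arXiv:2610.07303.

\bibitem{Fa} F. D. Farmer, Cellular homology for posets, {\em Math. Japon.} 23 (1978/79), 607--613.

\bibitem{FK} R. Fulek and B. Keszegh, Saturation problems about forbidden 0-1 submatrices, {\em SIAM J. Discrete Math.} 35 (2021), 1964--1977.

\bibitem{Ge} J. Geneson, Almost all permutation matrices have bounded saturation functions, {\em Electron. J. Combin.} 28 (2021), no.~2, Paper 2.16.

\bibitem{Ka} I. Kaplansky, The asymptotic distribution of runs of consecutive elements, {\em Ann. Math. Statist.} 16 (1945), 200--203.

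\bibitem{Wo} J. Wolfowitz, Note on runs of consecutive elements, {\em Ann. Math. Statist.} 15 (1944), 97--98.

\end{thebibliography}

\end{document}
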